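# Potts-Nematic Superfluidity from Exact Pair Scattering in a Hexagonal $sp^2$ Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** A condensate at one of the three $M$ points of a hexagonal lattice breaks three-fold rotation while preserving translation and time reversal. Such a Potts-nematic superfluid was reported in an $sp^2$ optical lattice of tubes. It was attributed to a mean field theory whose orbital Josephson coupling turns negative at one loop. Here we show that the $M$-point condensate is never the ground state of that theory, whatever the renormalized couplings. We then include direct $p$-$p$ tunneling, find the exact threshold at which the band minima move to $M$, and prove that the dilute quantum ground state can be a Potts-nematic superfluid. The criterion is sharp and holds to all orders in the interaction. We verify it analytically for repulsive contact interactions, where mean field theory prefers a state with broken time reversal. In the dilute limit, condensation is complete over any fixed number of healing lengths, and all atoms take part in the superflow.

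---

Nematic order often accompanies multi-component superconductivity [1], and cold atoms in excited bands allow it to be studied in a rigid lattice [2]. Jin *et al.* reported three-state nematic order, with atoms gathering at a single $M$ point of a hexagonal $sp^2$ lattice [3]. Their theory combines a plane-wave ansatz with a one-loop flow of the orbital Josephson coupling $J$ to negative values.

Later work has left the existence of this phase unsettled. A second experiment found a chiral condensate at $K$ [4]. Dynamical mean field theory found no $M$-point condensate even for $J<0$, although it noted that $p$-$p$ tunneling favors the $M$ points [5]. Band minima at $M$ are not sufficient either. In the triangular $p$ band, mean field theory predicts a complex superposition of two $M$ points [6], and the occupation of two points has been observed [7].

Here we establish the phase in the quantum many-body problem, without an ansatz or a loop expansion. We use the two-body $T$ matrix, as in ladder theories of magnon condensation at degenerate minima [8]. We justify its use by extending the rigorous theory of the dilute Bose gas [9–12], recently developed for a lattice band with one minimum [13], to hybridized orbitals with three minima.

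The lattice has $p$ orbitals on sublattice $\mathcal A$ and $s$ orbitals on sublattice $\mathcal B$. The three bonds $\mathbf d_a$ have unit vectors $\mathbf e_a$. The lattice vectors $\mathbf R_a=\mathbf d_b-\mathbf d_c$, with $abc$ cyclic, have unit vectors $\mathbf n_a\perp\mathbf e_a$. The tunneling Hamiltonian is

$$
\begin{aligned}
H_0={}&t_{sp}\sum_{\mathbf r\in\mathcal B,a}\big[\hat s^\dagger_{\mathbf r}\,\mathbf e_a\!\cdot\hat{\mathbf p}_{\mathbf r+\mathbf d_a}+H.c.\big]-\mu_s\hat N_s-\mu_p\hat N_p\\
&+t_\sigma\sum_{\mathbf r\in\mathcal A,a}\big[(\mathbf n_a\!\cdot\hat{\mathbf p}^\dagger_{\mathbf r})(\mathbf n_a\!\cdot\hat{\mathbf p}_{\mathbf r+\mathbf R_a})+H.c.\big],
\end{aligned}\tag{1}
$$

with $t_{sp}>0$. The interaction is

$$
H_{\rm int}=\frac{U_s}{2}\sum_{\mathcal B}\hat s^{\dagger2}\hat s^2+\sum_{\mathcal A}\Big[\frac{U_\perp}{2}:\!(\hat{\mathbf p}^\dagger\!\cdot\hat{\mathbf p})^2\!:+J(\hat{\mathbf p}^\dagger\!\cdot\hat{\mathbf p}^\dagger)(\hat{\mathbf p}\cdot\hat{\mathbf p})\Big].\tag{2}
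$$

Each site is a tube. Both terms are integrated along $z$, and each atom also has kinetic energy $-\partial_z^2$ in units $\hbar=2m=1$. The model of Ref. [3] is the case $t_\sigma=0$.

On the four pair states that share a site, the interaction is $U={\rm diag}(U_s,U_0,U_2,U_2)$. Here $U_0=U_\perp+4J$ and $U_2=U_\perp$ belong to angular momenta $0$ and $\pm2$. We assume $U>0$. Contact repulsion in axially symmetric wells gives $J=U_\parallel/6$, where $U_\parallel=U_\perp+2J$.

We first show that renormalizing the couplings is not enough. *For $t_\sigma=0$, an $M$-point plane wave never minimizes the mean field energy, at any density and for either sign of $J$.* A three-sublattice state with unbroken three-fold rotation lies strictly lower. The nematic ground state computed in Ref. [3] therefore results from the restriction to plane waves. This and the following statements are derived in the Supplementary Material.

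Now take $t_\sigma>0$. Hybridization pushes the $M$ level below the bare $p$ band by the positive root $y$ of $y(y+3t_\sigma+\mu_p-\mu_s)=4t_{sp}^2$. *The $M$ points are the only band minima if and only if $y<12t_\sigma$, that is,*

$$
t_{sp}^2<3t_\sigma(\mu_p-\mu_s+15t_\sigma).\tag{3}
$$

At $\mu_s=\mu_p$ this reads $t_\sigma>t_{sp}/\sqrt{45}$. We assume Eq. (3) from here on. The three lowest Bloch waves $\phi_a$ are then real, with $p$ polarization $\mathbf e_a$. Their orbital weights obey $w_s+w_p=1$ and $w_p/w_s=4t_{sp}^2/y^2$.

Let $h(\mathbf k)$ be the Bloch matrix measured from the band bottom, and let $\langle\cdot\rangle_{\mathbf k}$ be the Brillouin zone average. The exact zero-energy $T$ matrix at total momentum $\mathbf Q$ is

$$
T(\mathbf Q)=[U^{-1}+\Pi(\mathbf Q)]^{-1},\qquad
\Pi(\mathbf Q)=\tfrac1{\sqrt8}\big\langle[h(\mathbf k)\otimes1+1\otimes h(\mathbf Q-\mathbf k)]^{-1/2}\big\rangle_{\mathbf k},\tag{4}
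$$

where $\Pi$ is projected on the four on-site pair states. Let $F_{aa}$ and $F_{ab}$ be the on-site parts of $\phi_a\phi_a$ and $(\phi_a\phi_b+\phi_b\phi_a)/\sqrt2$. We define

$$
\begin{gathered}
g_1=F_{11}^\dagger T(0)F_{11},\quad g_2=F_{12}^\dagger T(M_3)F_{12},\quad g_3=F_{11}^\dagger T(0)F_{22},\\
\Delta=g_2-g_1-|g_3|.
\end{gathered}\tag{5}
$$

Consider $L\times L$ unit cells with tubes of length $L$ and periodic boundaries. Measure $H$ from the band bottom, and set $\rho=\mu/g_1$ and $\xi=\mu^{-1/2}$. The dilute limit is $\mu\to0^+$ with arbitrary $L\ge\xi$, so $L\to\infty$ may be taken first. Side lengths are powers of two for convenience.

*If $\Delta>0$, the ground state is a Potts-nematic superfluid in the following sense.* The lowest eigenvalue of $H-\mu N$ is

$$
E_0=-\frac{\mu^2L^3}{2g_1}[1+o(1)].\tag{6}
$$

Take any translation-invariant state with this energy. Take a cube of side $\Lambda\le L$ with $\rho\Lambda^3\to\infty$ and $\Lambda/\xi$ bounded, and let $N_a$ count the atoms in the mode $\phi_a$ restricted to it. The cube holds $\rho\Lambda^3[1+o(1)]$ atoms on average, and

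$$
\Big\langle\min_a\sum_b\Big|\frac{N_b}{\rho\Lambda^3}-\delta_{ab}\Big|\Big\rangle\to0.\tag{7}
$$

In a single shot, almost all atoms in the cube thus occupy one $M$ point. The nematic contrast $\sum_ae^{2\pi ia/3}N_a/(\rho\Lambda^3)$ concentrates on the cube roots of unity.

If $L/\xi$ is bounded, the cube can be the whole system. A small fixed twist $\boldsymbol\theta$ of the boundary phases then gives

$$
E_0(\boldsymbol\theta)=-\frac{(\mu-\epsilon_\theta)^2L^3}{2g_1}[1+o(1)],\qquad
\epsilon_\theta=\min_a\frac{\boldsymbol\theta\cdot A_a\boldsymbol\theta}{L^2},\tag{8}
$$

where $\mathbf q\cdot A_a\mathbf q$ is the dispersion near $M_a$. Every atom responds with its band mass, which is complete superfluidity in the sense of Ref. [11]. *If $\Delta<0$, Eqs. (6) and (7) fail.*

The Born approximation gives $\Delta=-3Jw_p^2$ for $J>0$, so nematicity with positive $J$ is a quantum effect. *The exact $\Delta$ is positive in each of the following cases.*

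**(i)** The interaction is of contact form with $U_\parallel\ge9/(2I)$ and any $U_s$, and $y<\eta t_\sigma$. Here $\eta>0$ is an absolute constant, and $I>1/(300\sqrt{t_\sigma})$ is the orbital-mixing element $\Pi_{xx,yy}(0)$ of the bare $p$ band. This region contains every weight $0<w_p<1$. It is reached for any tunnelings by increasing $\mu_p-\mu_s$.

**(ii)** The repulsive couplings are arbitrary, and $t_{sp}$ is small enough at fixed $U$, $t_\sigma$ and $y\in(0,12t_\sigma)$.

**(iii)** The band is any one satisfying Eq. (3), $U_s$ and $U_\perp$ are small with a fixed ratio, and $0\le J\le cU_\perp^2$ for some $c>0$ depending on the band and that ratio.

Case (i) builds on an insight of Ref. [3]: orbital mixing weakens the zero-angular-momentum channel more than the others. The proof must also control pairs of total momentum $M$, which a flow of on-site couplings does not distinguish from pairs at rest. At Gaussian order, the window of positive $J$ in case (iii) persists at arbitrary filling and with thermal fluctuations.

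*Conclusion and Outlook.—* Repulsive bosons in a hexagonal $sp^2$ lattice of tubes have a Potts-nematic superfluid ground state. Direct $p$-$p$ tunneling puts the minima at $M$, and pair scattering selects one of them.

We have not proved order at infinite distance at fixed density. The constants in case (i) are not optimized, and $\eta$ is not evaluated. Outside cases (i)–(iii), the sign of $\Delta$ requires evaluating Eq. (4). The lattice of Ref. [3] has its band minima at $K$, so our results do not account for those data, whose origin remains open. They suggest testing for the equilibrium phase at low filling, with the $p$ level tuned below the $s$ level.

---

# Supplementary Material

Throughout, $c$ and $C$ denote positive constants that may change between lines.

## S-1. Mean field theory and band structure

### Ruling out the renormalized mean field description

Set $t_\sigma=0$ and let the number of cells per side be a multiple of six. We allow any differentiable on-site energy $f(|s|^2)$ on $\mathcal B$. On $\mathcal A$ we allow any differentiable on-site energy invariant under phase changes and three-fold rotation. This covers every renormalization of $U_s$, $U_\perp$ and $J$.

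Share each $\mathcal B$-site energy equally among its three neighbors. The total energy becomes a sum over $\mathcal A$ sites of one function $\mathcal E(s_1,s_2,s_3,\mathbf p)$. This function is invariant under a common phase, and under a cyclic shift of the $s_b$ combined with a rotation of $\mathbf p$. The particle number decomposes in the same way. In a plane wave at $M_3$, every $\mathcal A$ site sees $(-s,-s,s,\mathbf p)$ up to a common phase.

Now place $-s,-s,s$ on the three $\sqrt3\times\sqrt3$ sublattices of $\mathcal B$. Each $\mathcal A$ site sees a cyclic shift of this triple, and we give it the correspondingly rotated $\mathbf p$. The new state has the same energy and density as the plane wave. It is invariant under three-fold rotation about a $\mathcal B$ site.

If it were stationary, there would be a multiplier $\mu$ with

$$
3t_{sp}\,\mathbf e_b\cdot\mathbf p+[f'(|s|^2)-\mu]s_b=0,\qquad b=1,2,3.
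$$

Summing over $b$ gives $[f'-\mu]s=0$. Hence $\mathbf e_b\cdot\mathbf p=0$ for all $b$, so $\mathbf p=0$. Stationarity in $\mathbf p$ then requires $\sum_bs_b\mathbf e_b=2s\mathbf e_3=0$, and the density vanishes.

At nonzero density the state is therefore not stationary. Moving against its constrained gradient, which shares its symmetries, lowers the energy below that of the plane wave.

### Location of the band minima

Put $k_a=\mathbf k\cdot\mathbf R_a$, $c_a=\cos k_a$ and $\gamma_a=\cos(k_a/2)$. At $M_a$ we have $c_a=1$, and the other two cosines are $-1$. Define

$$
\sigma=4\gamma_1\gamma_2\gamma_3=1+\sum_ac_a\in[-\tfrac12,4],\qquad W=\sum_{a<b}\gamma_a^2\gamma_b^2 .
$$

Then $\sum\gamma_a^2=1+\sigma/2$ and $\sum_{a<b}c_ac_b=4W-1-2\sigma$. The function $W$ is comparable to the squared distance to the nearest $M$ point.

Let $\lambda=1+y/(3t_\sigma)$. Measured from the lowest level at $M$,

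$$
h=\begin{pmatrix}h_s&t_{sp}\mathbf v^\dagger\\ t_{sp}\mathbf v&h_p\end{pmatrix},\qquad h_s=\frac{4t_{sp}^2}{y},\qquad \mathbf v=\sum_b\mathbf e_be^{i\mathbf k\cdot(\mathbf d_3-\mathbf d_b)},
$$

$$
h_p=y+4t_\sigma\sum_a\gamma_a^2\mathbf n_a\mathbf n_a^T=2t_\sigma\sum_a(\lambda+c_a)\mathbf n_a\mathbf n_a^T>0 .
$$

The adjugate of $h_p$ follows by replacing $\mathbf n_a$ with $\mathbf e_a$. Also $|\mathbf e_a\cdot\mathbf v|^2=(5+3c_a)/2-\sigma$. Therefore

$$
\det h_p=3t_\sigma^2D,\qquad D=(\lambda-1)(3\lambda+1+2\sigma)+4W,
$$

$$
\mathbf v^\dagger({\rm adj}\,h_p)\mathbf v=t_\sigma[12\lambda+4+(13-3\lambda)\sigma+\sigma^2-24W].
$$

Combining these gives

$$
\det h=\tfrac32t_\sigma^2h_sZ,\qquad Z=4(3\lambda-1)W+\tfrac12(\lambda-1)\sigma(3\lambda-5-\sigma).\tag{S1}
$$

The elementary inequality $W^2\ge3(\gamma_1\gamma_2\gamma_3)^2\sum\gamma_a^2$ implies $|\sigma|\le8W/3$. Moreover $\sigma(3\lambda-5-\sigma)\ge-|\sigma|\max(6,3\lambda-\frac92)$. Thus

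$$
Z\ge4W\min\{\lambda+1,\ (5-\lambda)(\lambda-\tfrac12)\}.\tag{S2}
$$

For $\lambda<5$ this gives $h\ge cW$. The zeros are the $M$ points, where $\mathbf v=\pm2\mathbf e_a$ and $h_p\mathbf e_a=y\mathbf e_a$. This also yields the stated polarizations and weights.

At $K$ we have $\sigma=-\frac12$, $W=\frac3{16}$ and $Z=\frac34(5-\lambda)(\lambda-\frac12)$. For $\lambda\ge5$, the $K$ level is therefore at or below the $M$ level. This proves Eq. (3).

## S-2. Exact renormalization of pair scattering

Write $G_\tau=e^{-\tau h}$ and $\mathcal R=(h+\zeta)^{-1}$ with $\zeta=q^2+i\omega$. Abbreviate $\int_\tau=\int_0^\infty d\tau\,(8\pi\tau)^{-1/2}$. Equation (4) has the equivalent forms

$$
\Pi(\mathbf Q)=\int_\tau\langle G_\tau(\mathbf k)\otimes G_\tau(\mathbf Q-\mathbf k)\rangle_{\mathbf k}
=\int\frac{dq\,d\omega}{(2\pi)^2}\langle\mathcal R(\mathbf k,\zeta)\otimes\mathcal R(\mathbf Q-\mathbf k,\bar\zeta)\rangle_{\mathbf k}.\tag{S3}
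$$

They converge because $W^{-1/2}$ is integrable. In this section we set $t_\sigma=1$.

### The bare $p$ band

First take $h=4\sum\gamma_a^2\mathbf n_a\mathbf n_a^T$ and $w_p=1$. We prove that

$$
\Delta>0\quad\text{whenever}\quad 0\le\delta\equiv U_2^{-1}-U_0^{-1}\le I/6 .\tag{S4}
$$

Contact interactions have $\delta=3/(4U_\parallel)$, so the condition becomes $U_\parallel\ge9/(2I)$.

*Pairs at rest.* The eigenvalues of $h$ are $\epsilon_\pm=\bar\epsilon\pm u$, with $\bar\epsilon=3+\sum c_a$ and $u^2=\sum c_a^2-\sum_{a<b}c_ac_b$. By symmetry $\Pi(0)={\rm diag}(\Pi_0,\Pi_2,\Pi_2)$. Its rotation-invariant element and its trace give

$$
\Pi_0=\tfrac18\langle\epsilon_+^{-1/2}+\epsilon_-^{-1/2}\rangle_{\mathbf k},\qquad \Pi_2=\frac{\Pi_0+X}2,\qquad I=\frac{\Pi_0-\Pi_2}2=\frac{\Pi_0-X}4 .
$$

Here $X=\frac14\langle\bar\epsilon^{-1/2}\rangle_{\mathbf k}$, and Jensen's inequality gives $X\ge1/(4\sqrt3)$.

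Let $\gamma$ be the median of the three $|\gamma_a|$. Then $\epsilon_-\ge2\gamma^2$ and $\epsilon_+\ge3/2$. The $k_a$ are pairwise independent and uniform modulo $2\pi$, so ${\rm Prob}(\gamma<x)\le3x^2$ and $\langle\gamma^{-1}\rangle_{\mathbf k}\le2\sqrt3$. Hence $\Pi_0\le(\sqrt6+\sqrt{2/3})/8<3X$, which means

$$
\Pi_2\ge4I.\tag{S5}
$$

All terms in the expansion of $\Pi_0-X$ in $u/\bar\epsilon$ are positive, so $I\ge\frac3{128}\langle u^2\bar\epsilon^{-5/2}\rangle_{\mathbf k}$. We have $\langle u^2\rangle_{\mathbf k}=3/2$. Using $\langle c_1c_2c_3\rangle_{\mathbf k}=1/4$, we also have $\langle u^2\bar\epsilon\rangle_{\mathbf k}=15/4$. Jensen's inequality with weight $u^2$ now gives $I\ge\frac9{256}(2/5)^{5/2}>1/300$.

*Pairs of momentum $M_3$.* Regard pair states as symmetric matrices in the frame $(\mathbf e_3,\mathbf n_3)$. Then $F\equiv F_{12}=(\sigma_z-\frac12)/\sqrt2$, with weights $\frac14$ and $1$ in the channels $0$ and $2$.

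The real-space kernel $G_\tau(\mathbf R)$ is real and symmetric. Write it as $\alpha_0+\alpha_z\sigma_z+\alpha_x\sigma_x$. Equation (S3) gives

$$
F^\dagger[\Pi(0)-\Pi(M_3)]F=2\int_\tau\ \sum_{e^{iM_3\cdot\mathbf R}=-1}{\rm tr}(FG_\tau FG_\tau),
$$

$$
{\rm tr}(FG_\tau FG_\tau)=\tfrac54(\alpha_0^2+\alpha_z^2)-2\alpha_0\alpha_z-\tfrac34\alpha_x^2 .
$$

Let $\mathcal L_a$ consist of the vectors equal to $\mathbf R_a$ modulo twice the lattice. The sum runs over $\mathcal L_1\cup\mathcal L_2$. These two sets are the images of $\mathcal L_3$ under three-fold rotations, which turn $(\alpha_z,\alpha_x)$ by $\pm120^\circ$. Each $\mathbf R\in\mathcal L_3$ therefore contributes, through its two images,

$$
\tfrac52\alpha_0^2+2\alpha_0\alpha_z-\tfrac12\alpha_z^2+\tfrac32\alpha_x^2\ \ge\ -\tfrac9{10}\alpha_z^2 .
$$

The same symmetry gives

$$
I=\int_\tau\sum_{\mathbf R}\alpha_x^2=\frac12\int_\tau\sum_{\mathbf R}(\alpha_x^2+\alpha_z^2)\ge\frac32\int_\tau\sum_{\mathcal L_3}\alpha_z^2 .
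$$

It follows that

$$
F^\dagger\Pi(M_3)F\le\tfrac14\Pi_0+\Pi_2+\tfrac65I.\tag{S6}
$$

*Comparison.* Put $K_l=U_l^{-1}+\Pi_l$ and $d=K_0-K_2=2I-\delta$. Then

$$
g_1=\frac1{2K_0}+\frac1{2K_2},\qquad g_3=\frac1{2K_0}-\frac1{4K_2}>0,\qquad g_2\ge\frac{25}{4(K_0+4K_2+24I/5)} .
$$

The sign of $g_3$ uses Eq. (S5). The bound on $g_2$ uses Eq. (S6) and $F^\dagger TF\ge|F|^4/(F^\dagger T^{-1}F)$.

Since $g_1+g_3=(K_0+4K_2)/(4K_0K_2)$, Eq. (S4) follows from

$$
\begin{aligned}
25K_0K_2-(K_0+4K_2)(K_0+4K_2+\tfrac{24}5I)&=K_2(6I-15\delta)-d(d+\tfrac{24}5I)\\
&\ge14I^2-\tfrac{68}5I^2>0 .
\end{aligned}
$$

The argument includes $U^{-1}=0$. By compactness, $\Delta$ has a positive lower bound over all contact interactions with $U_\parallel\ge9/(2I)$.

### Including the $s$ orbital

Write $U^{-1}+\Pi(\mathbf Q)$ in blocks: a scalar $K_s(\mathbf Q)$ for the $ss$ state, a matrix $K_p(\mathbf Q)$, and a coupling vector $b(\mathbf Q)$. For $F=(F_s,F_p)$, block inversion gives

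$$
F^\dagger TF=\frac{|F_s|^2}{K_s}+\tilde F^\dagger\Big(K_p-\frac{bb^\dagger}{K_s}\Big)^{-1}\tilde F,\qquad \tilde F=F_p-\frac{bF_s}{K_s}.\tag{S7}
$$

Accordingly $\Delta\ge\Delta_s+\Delta_p$, where each part is formed from one term as in Eq. (5). The first is $\Delta_s=2w_s^2[K_s(M)^{-1}-K_s(0)^{-1}]$. It is nonnegative because

$$
K_s(0)-K_s(M)=\tfrac12\int_\tau\big\langle[G_{\tau,ss}(\mathbf k)-G_{\tau,ss}(\mathbf k+M)]^2\big\rangle_{\mathbf k}.\tag{S8}
$$

We next bound $b$, uniformly in $h_s$ and for $\lambda$ bounded away from $5$. By Eq. (S3), $|b|$ is at most the squared $L^2$ norm of $\mathcal R_{ps}$ in $(\mathbf k,q,\omega)$. The resolvent blocks obey

$$
\mathcal R_{pp}^{-1}=h_p+\zeta-\frac{t_{sp}^2\mathbf v\mathbf v^\dagger}{h_s+\zeta},\qquad
\mathcal R_{ps}=-\frac{t_{sp}\mathcal R_{pp}\mathbf v}{h_s+\zeta}=-t_{sp}(h_p+\zeta)^{-1}\mathbf v\,\mathcal R_{ss}.
$$

At $\zeta=0$, the matrix $\mathcal R_{pp}^{-1}$ is nonnegative, with bounded trace and determinant $3Z/2$. Its real part for general $\zeta$ is thus at least $cW+q^2$. Its imaginary part has the sign of $\omega$ and size at least $|\omega|$. Hence

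$$
\|\mathcal R_{pp}\|\le C(W+q^2+|\omega|)^{-1},\tag{S9}
$$

which is square integrable. The first form of $\mathcal R_{ps}$ gives $|b|\le Cy/h_s$.

For the second form, use $0\le G_{\tau,ss}\le1$ and Jensen's inequality:

$$
\int\frac{dq\,d\omega}{(2\pi)^2}|\mathcal R_{ss}|^2=\int_\tau G_{\tau,ss}^2\le\sqrt{\frac{(h^{-1})_{ss}}8}=\sqrt{\frac{D}{4h_sZ}}\le C\sqrt{\frac{W+y}{h_sW}}.\tag{S10}
$$

As $h_p\ge y+cW$, we obtain

$$
|b|\le Ct_{sp}^2h_s^{-1/2}\langle W^{-1/2}(W+y)^{-3/2}\rangle_{\mathbf k}\le C\sqrt{h_s}.
$$

Jensen's inequality also gives $K_s\ge(16h_s)^{-1/2}$. Since $w_sh_s=yw_p$, these bounds imply

$$
|b|^2/K_s\le Cy,\qquad |b|w_s/K_s\le Cyw_p.\tag{S11}
$$

*Case (i).* Let $y\to0$. Because $|t_{sp}^2/(h_s+\zeta)|\le y/4$, the block $\mathcal R_{pp}$ tends pointwise to the bare $p$ resolvent, uniformly in $h_s$. By Eq. (S9) it also converges in $L^2$, so $K_p$ tends to its bare value.

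Equations (S7) and (S11) then show that $\Delta_p/w_p^2$ tends to the bare-band $\Delta$. The convergence is uniform in $h_s$, $U_s$ and $U_\parallel\ge9/(2I)$. Together with Eq. (S4) and $\Delta_s\ge0$, this proves case (i).

*Case (ii).* Fix $y$ and $U$, and let $h_s\to0$. The inverse matrix in Eq. (S7) is bounded by $\max(U_0,U_2)$, so $\Delta_p=O(w_p^2)=O(h_s^2)$.

Meanwhile $G_{\tau/h_s,ss}\to e^{-\tau Z/2D}$, and $Z/2D$ equals $0$ at $M$ and $1$ at $\Gamma$. Fatou's lemma in Eq. (S8) gives $K_s(0)-K_s(M)\ge ch_s^{-1/2}$. Equation (S10) gives $K_s\le Ch_s^{-1/2}$. Thus $\Delta_s\ge c\sqrt{h_s}$, which dominates $\Delta_p$.

### Weak coupling for an arbitrary band

At weak coupling with $J\ge0$ we have $g_3>0$. Then $\Delta/2$ is the $T$-matrix pair energy of $\psi=(\phi_1+i\phi_2)/\sqrt2$ minus that of $\phi_1$. The two states have equal site densities, while $|\mathbf p\cdot\mathbf p|^2$ is $w_p^2/4$ and $w_p^2$, respectively. This gives the Born value $-3Jw_p^2$.

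For $J=0$, the second-order pair energy is $-\int_\tau\sum U_xU_{x'}[\psi_x^\dagger G_\tau(x,x')\psi_{x'}]^2$. The sum is over sites and is taken per unit cell, with $U_x=U_s$ or $U_\perp$. Put $\alpha_{ab}=\phi_a(x)^TG_\tau(x,x')\phi_b(x')$. For $J=O(U_\perp^2)$ we find

$$
\Delta=-3Jw_p^2+\tfrac12\int_\tau\sum U_xU_{x'}\big[(\alpha_{11}-\alpha_{22})^2+(\alpha_{12}-\alpha_{21})^2\big]+O(U_\perp^3).
$$

On the bond $\mathbf d_1$, $|\alpha_{11}/\alpha_{22}|\to2$ as $\tau\to0$. The integral is therefore strictly positive, which proves case (iii).

## S-3. The many-body ground state

From now on $h$ includes $-\partial_z^2$. Let $H_2=h_1+h_2$, and let $\mathsf D$ restrict a pair wavefunction to equal sites and equal $z$. The pair interaction is then $\mathsf D^\dagger U\mathsf D$.

The operator $\Pi_\kappa=\mathsf D(H_2+\kappa^2)^{-1}\mathsf D^\dagger$ is given by Eq. (4), with $\kappa^2+Q_z^2/2$ added inside the bracket. Since $h\ge cW$, it is bounded and continuous in momentum and in $\kappa\ge0$. Likewise,

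$$
\mathsf D(H_2+\kappa^2)^{-2}\mathsf D^\dagger\le C\langle(W+\kappa^2)^{-3/2}\rangle_{\mathbf k}\le C/\kappa.\tag{S12}
$$

### Upper bound

We use a Gaussian trial state, following Ref. [10]. Let $\psi=\sum z_a\phi_a$ with $\sum|z_a|^2=1$. Put $\beta=T\mathsf D(\psi\otimes\psi)$, where $T$ acts on each momentum component.

For fixed $\kappa>0$, take the pure Gaussian state with mean field $\sqrt\varrho\,\psi$ and pairing kernel $\alpha=-\varrho(H_2+\kappa^2)^{-1}\mathsf D^\dagger\beta$. Its normal kernel obeys $\gamma(1+\gamma)=\alpha\alpha^\dagger$, so $\gamma\le\alpha\alpha^\dagger$. Wick's theorem gives

$$
\langle H\rangle\le\frac{\varrho^2}2\Big[\langle\beta,\Pi_\kappa\beta\rangle+\big\|U^{1/2}\big(\mathsf D(\psi\otimes\psi)-\Pi_\kappa\beta\big)\big\|^2\Big]+C_\kappa\varrho^3L^3,
$$

and $\langle N\rangle\ge\varrho L^3$. As $L\to\infty$ and then $\kappa\to0$, the bracket per volume tends to

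$$
g(z)=g_1\sum_a|z_a|^4+2g_2\sum_{a<b}|z_az_b|^2+g_3\sum_{a\ne b}\bar z_a^2z_b^2 .
$$

Choosing $\varrho=\mu/g(z)$ yields

$$
E_0\le-\frac{\mu^2L^3}{2g(z)}[1-o(1)].\tag{S13}
$$

One $M$ point gives $g=g_1$. One of the choices $z=(1,i,0)/\sqrt2$ and $(1,1,0)/\sqrt2$ gives $g=g_1+\Delta/2$.

### Lower bound

We use the cell decomposition of Ref. [9] and a completion of squares in the spirit of Ref. [12]. No boundary conditions are imposed on the cells.

*Cells.* Divide space into cubes of side $\ell$, with $\nu=\rho\ell^3\in[\nu_0,8\nu_0)$ for a large fixed $\nu_0$. We send $\mu\to0$ before $\nu_0\to\infty$. Constants that depend on $\nu_0$ are written $C_\nu$. Let $P$ project on the restrictions of the three $\phi_a$ to all cells.

Average $P$ over translations. The result is the multiplier $\sum_a|f_\ell(\mathbf k-M_a)|^2u_au_a^\dagger$, where $u_a$ is the orbital vector of $\phi_a$. Here $f_\ell$ is the normalized Fourier transform of a cell, so $|f_\ell(\mathbf q)|^2\ge1-C\ell^2q^2$. The minima are simple and quadratic, and therefore

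$$
\overline{1-P}\le C\min(1,\ell^2h).\tag{S14}
$$

Consider a translation-invariant state with $\langle H-\mu N\rangle\le0$. Its mean number of atoms outside $P$ obeys

$$
N_+\le C\ell^2\mu\langle N\rangle\le C_\nu\langle N\rangle/\ell.\tag{S15}
$$

*Pair corrections.* Set $\kappa=\ell^{-7/10}$ and $R=\ell^{3/4}$. Let $v$ be a normalized symmetric pair state built from the three modes of one cell. Let $\beta_v$ be $T\mathsf Dv$, restricted to points farther than $3R$ from the cell boundary. Define

$$
\chi_v=\varphi\,(H_2+\kappa^2)^{-1}\mathsf D^\dagger\beta_v,
$$

using the infinite-lattice resolvent. The smooth symmetric cutoff $\varphi$ equals one when the atoms are within $R$ of each other and at least $2R$ inside the cell. It vanishes unless they are within $2R$ of each other and at least $R$ inside.

The cutoff costs less than any power of $1/\ell$, by the Combes–Thomas argument [14]. Indeed, conjugating $H_2$ with $e^f$, where $f$ has Lipschitz constant $c\kappa$, changes its real part by at most $\kappa^2/2$. Take $f$ proportional to the distance from the source. The part of the uncut function at distance of order $R$ or more then has $H^1$ norm at most $C\kappa^{-2}e^{-c\kappa R}\|\beta_v\|$, and $\kappa R=\ell^{1/20}$.

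With Eq. (S12) and $\|\beta_v\|^2\le C\ell^{-3}$, we obtain

$$
H_2\chi_v=\mathsf D^\dagger\beta_v-r_v,\qquad \|r_v\|^2\le C\kappa^3\ell^{-3},\qquad \|\chi_v\|_{H^1}^2\le C\kappa^{-1}\ell^{-3}.\tag{S16}
$$

Let $\mathcal T$ be the $6\times6$ pair matrix with the entries $g_1,g_2,g_3$ of Eq. (5). Any such pair state $v'$ solves $H_2v'=0$ on the support of $\chi_v$. This fact and the continuity of $\Pi_\kappa$ give

$$
\begin{gathered}
\langle v',r_v\rangle=\langle\mathsf Dv',\beta_v\rangle=\ell^{-3}[\mathcal T_{v'v}+o(1)],\\
\langle\chi_v,H_2\chi_v\rangle+\langle\beta_v,U^{-1}\beta_v\rangle=\ell^{-3}[\mathcal T_{vv}+o(1)].
\end{gathered}\tag{S17}
$$

*Completing the square.* It suffices to treat an $N$-particle wavefunction $\Psi$ and average afterwards. Write $\Psi=\sum_\omega\Psi_\omega$, where $\omega$ specifies the cell of every atom.

For each $\omega$, the atoms of a cell form one group if there are at most $m_0$ of them. Otherwise divide them into groups of sizes between $m_0/2$ and $m_0$. The even integer $m_0=O(\nu)$ is fixed below.

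For a group $\mathcal G$, let $P_{\mathcal G}=\prod_{i\in\mathcal G}P_i$. For distinct $i,j\in\mathcal G$, apply the linear maps $v\mapsto\chi_v,\beta_v,r_v$ to the variables $i,j$ of $P_{\mathcal G}\Psi_\omega$. Call the results $\chi_{ij},\beta_{ij},r_{ij}$, and put $\Phi_i=\sum_{\omega,j}\chi_{ij}$. Then

$$
\langle\Psi,h_i\Psi\rangle=\|h_i^{1/2}(\Psi+\Phi_i)\|^2-2{\rm Re}\langle\Psi,h_i\Phi_i\rangle-\langle\Phi_i,h_i\Phi_i\rangle.\tag{S18}
$$

Different $\omega$ do not mix in the last term, because atom $i$ stays away from the cell boundary.

Within sector $\omega$, the interaction of $i,j\in\mathcal G$ is at least $2{\rm Re}\langle\mathsf D_{ij}\Psi,\beta_{ij}\rangle-\langle\beta_{ij},U^{-1}\beta_{ij}\rangle$. We drop the nonnegative interactions between groups. The terms containing $\mathsf D_{ij}\Psi$ cancel by Eq. (S16), and each pair leaves

$$
2{\rm Re}\langle\Psi_\omega,r_{ij}\rangle-\langle\chi_{ij},(h_i+h_j)\chi_{ij}\rangle-\langle\beta_{ij},U^{-1}\beta_{ij}\rangle .
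$$

If $\Psi_\omega$ is replaced by $P_{\mathcal G}\Psi_\omega$, Eq. (S17) turns this into the expectation of $\ell^{-3}[\mathcal T_{ij}+o(1)]$. Three estimates remain.

1. By Cauchy–Schwarz and Eqs. (S15) and (S16), the replacement costs at most $C_\nu\kappa^{3/2}\ell^{-3/2}\sqrt{\langle N\rangle N_+}\le C_\nu\ell^{-61/20}\langle N\rangle$ in total.

2. For $j\ne k$, the cross terms obey $\langle\chi_{ij},h_i\chi_{ik}\rangle=\langle P_j\chi_{ij},h_iP_k\chi_{ik}\rangle$. At fixed position of atom $i$, atom $j$ is confined to a volume $CR^3$ in $\chi_{ij}$. Thus $P_j$ reduces squared norms by a factor $C(R/\ell)^3$. Using $h\le C(1-\partial_z^2)$, these terms total at most $C_\nu(R/\ell)^3\kappa^{-1}\ell^{-3}\langle N\rangle=C_\nu\ell^{-61/20}\langle N\rangle$.

3. We have $\sum_i\|\Phi_i\|^2=o(N)$. The squares in Eq. (S18) therefore sum to at least $\mathcal K-o(\mu)\langle N\rangle$, where $\mathcal K=\langle\sum_i\min(h_i,\mu)\rangle$.

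Since $\mu$ is of order $\ell^{-3}$, all these errors are $o(\mu)\langle N\rangle$.

*The three-mode energy.* For $m$ bosons in modes $\hat c_a$ with occupations $n_a$,

$$
\begin{aligned}
\sum_{i<j}\mathcal T_{ij}&=\frac{g_1}2m(m-1)+(g_2-g_1)\sum_{a<b}n_an_b+\frac{g_3}2\sum_{a\ne b}\hat c_a^{\dagger2}\hat c_b^2\\
&\ge\frac{g_1}2m^2+\Delta\sum_{a<b}n_an_b-Cm .
\end{aligned}
$$

Here we used $\pm(O^2+O^{\dagger2})\le OO^\dagger+O^\dagger O$ with $O=\hat c_a^\dagger\hat c_b$.

Also $\mathcal T>0$, because $T>0$, the three $F_{aa}$ are linearly independent, and $F_{12}\ne0$. We can thus choose $m_0=O(\nu)$ so that $\sum\mathcal T_{ij}\ge2g_1\nu m$ whenever $m\ge m_0/2$.

Let a cell contain $n$ atoms. For $n\le m_0$, put $\Theta=(n-\nu)^2$ and $Y=\sum_{a<b}n_an_b$. For $n>m_0$, put $\Theta=2\nu n+\nu^2$ and $Y=0$.

Removing the projectors $P_{\mathcal G}$ costs at most $C_\nu\ell^{-3}N_+$. We subtract $\mu n=g_1\nu n/\ell^3$ in each cell. The remaining terms linear in $n$ are absorbed using $n\le2\nu+\Theta/\nu$. For large $\nu_0$ and small $\mu$, the result is

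$$
\langle H-\mu N\rangle+\frac{\mu^2L^3}{2g_1}\ \ge\ \mathcal K+\frac{L^3}{\ell^6}\Big\langle\frac{g_1}4\Theta+\Delta Y-C\nu\Big\rangle,\tag{S19}
$$

with $C$ independent of $\nu_0$.

### Nematic order and superfluid response

Let $\Delta>0$. Equations (S13) and (S19) prove Eq. (6) as $\nu_0\to\infty$. For any translation-invariant state of that energy they also give

$$
\langle\Theta\rangle+\langle Y\rangle\le C\nu,\qquad \mathcal K\le C\mu\rho L^3/\nu.\tag{S20}
$$

In particular $\langle|n-\nu|\rangle\le C\sqrt\nu$. When $n\le m_0$, the two smaller occupations are at most $\sqrt Y$. When $n>m_0$, we have $n+\nu\le\Theta/\nu$. With Eq. (S15), the vector $(n_1,n_2,n_3)$ is therefore within mean distance $C\sqrt\nu$ of a permutation of $(\nu,0,0)$.

It remains to show that different cells choose the same orientation. Apply Eq. (S14) with side $\Lambda$, and use Eq. (S20) and the boundedness of $\Lambda/\xi$. The mean number of atoms in the large cube outside its three modes is then at most $C(\Lambda/\ell)^3$.

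Take two of its cells, with modes $\hat c_a$ and $\hat c_a'$. Let $n_\pm$ be the occupations of $\hat c_\pm=(\hat c_a\pm\hat c_a')/\sqrt2$. The difference mode is orthogonal to the modes of the large cube. Its projector, averaged over pairs of cells, has norm $O((\ell/\Lambda)^3)$. Hence $\langle n_-\rangle\le C$ on average.

Since $n_a-n_a'=\hat c_-^\dagger\hat c_++H.c.$,

$$
(n_a-n_a')^2\le2(2n_+n_-+n_++n_-)\le(n_a+n_a')(4n_-+2).
$$

The operator $n_a+n_a'$ commutes with both sides. Cauchy–Schwarz thus gives $\langle|n_a-n_a'|\rangle\le C\sqrt\nu$ on average.

The occupations averaged over cells are consequently also within mean distance $C\sqrt\nu$ of a permutation of $(\nu,0,0)$. Finally, $\sum_{\rm cells}n_a-N_a$ is nonnegative, commutes with every $N_b$, and counts only atoms outside the three modes of the large cube. The left side of Eq. (7) is therefore at most $C/\sqrt{\nu_0}$ in the limit. Sending $\nu_0\to\infty$ proves Eq. (7).

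Twisted boundaries leave the cell estimates unchanged, and Eq. (S14) holds at every momentum. They raise the lowest one-particle energy to $\epsilon_\theta+o(\mu)$. For $\epsilon_\theta\le\mu/2$, this gives $\mathcal K\ge[\epsilon_\theta-o(\mu)]\langle N\rangle$, so the lower bound applies with $\mu-\epsilon_\theta$ in place of $\mu$. For the upper bound, take $\psi$ to be the lowest twisted Bloch wave and use the continuity of $\Pi_\kappa$. This proves Eq. (8).

If $\Delta<0$, Eq. (S13) with $g=g_1+\Delta/2$ contradicts Eq. (6). Equation (S19) then forces $\langle Y\rangle\ge c\nu^2$ in the ground state. Since $Y$ vanishes for $n>m_0=O(\nu)$, two occupations exceed $c\nu$ with probability bounded away from zero. Letting $\nu$ grow slowly shows that Eq. (7) fails.

## S-4. Gaussian fluctuations at arbitrary filling

This last calculation is a one-loop result, an instance of order by disorder [15]. It is not used in the proofs above.

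Set $J=0$, include the Hartree shifts in $h$, and assume Eq. (3) for the shifted levels. At density $\varrho$, the mean field grand potential is, up to a constant,

$$
\langle\psi,h\psi\rangle+\frac12\int dz\sum_xU_x(|\psi_x|^2-\varrho w_x)^2,
$$

with $w_x=w_s$ or $w_p$. Its minimizers are the combinations $\sqrt\varrho\sum z_a\phi_a$ with $\sum|z_a|^2=1$ and ${\rm Re}(\bar z_az_b)=0$ for $a\neq b$. Up to symmetry they are $\psi=\sqrt\varrho\,(\phi_1\cos\vartheta+i\phi_2\sin\vartheta)$.

The $\vartheta$-dependent part of the Gaussian free energy is a positively weighted sum, over $q$ and Matsubara frequencies, of $\ln\det(1+\mathcal X)$. Here

$$
\mathcal X_{xx'}=2\sqrt{U_xU_{x'}}\,{\rm Re}[\psi_x^\dagger\mathcal R_{xx'}\psi_{x'}].
$$

Because the tunneling matrix is real and symmetric,

$$
\mathcal X=\mathcal X_1\cos^2\vartheta+\mathcal X_2\sin^2\vartheta+\mathcal Y .
$$

The matrices $\mathcal X_1,\mathcal X_2\ge0$ belong to the two single-$M$ states. They are distinct and related by a rotation. The matrix $\mathcal Y$ is real and antisymmetric.

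Adding a real antisymmetric matrix cannot decrease the determinant of a positive matrix, and $\ln\det$ is strictly concave. The free energy density therefore exceeds its single-$M$ value by at least $c_0\sin^22\vartheta$, with $c_0>0$.

To first order, the Josephson coupling adds $-\frac34J(\varrho w_p)^2\sin^22\vartheta$. At this order, quantum and thermal fluctuations select the Potts-nematic state for $0\le J<4c_0/[3(\varrho w_p)^2]$.
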